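\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\def\PG{\mathrm{PG}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\F{\mathbb{F}}
\def\one{\mathbf{1}}
\def\wh{\widehat}

\title{Weak eggs of large order and the maximum size\\ of a pseudo-cap in $\PG(4n-1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $q>2$, a cap of $\PG(3,q)$ has at most $q^2+1$ points (Bose, Qvist), and a cap of this size has a tangent plane at each of its points (Barlotti). We extend both theorems from points to subspaces. There is an absolute constant $Q_0$ such that, for $q^n\geq Q_0$, a pseudo-cap of $\PG(4n-1,q)$ has at most $q^{2n}+1$ elements, with equality if and only if it is an egg. Hence, for all but finitely many pairs $(n,q)$, every weak egg of $\PG(4n-1,q)$ is an egg. No assumption is made on the characteristic or on the induced partial spreads. We also show that weak eggs of $\PG(2n+m-1,q)$ satisfy $m\leq 2n$ when $q^n\geq17$.

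As a corollary, an additive code with redundancy $4$ and minimum distance $4$ over an alphabet of size $Q\geq Q_0$ has length at most $Q^2+1$, and the longest codes come from translation generalised quadrangles of order $(Q,Q^2)$.
\end{abstract}

\section{Preliminaries}

An egg of the projective space $\PG(2n+m-1,q)$ is defined by two axioms: one generalises the definition of a cap, and the other postulates tangent spaces. This paper deals with the question whether the first axiom implies the second. We start with the definitions, and refer to \cite{HT,FGQ,TGQ} for background.

\begin{definition}
A set of $(n-1)$-spaces of $\PG(2n+m-1,q)$ is a {\em pseudo-cap} if every three of them span a $(3n-1)$-space. It is a {\em weak egg} if, in addition, it has $q^m+1$ elements.
\end{definition}

\begin{definition}
Let $E$ be an element of a weak egg $\E$. A {\em tangent space} at $E$ is an $(n+m-1)$-space through $E$ that meets no other element of $\E$. If there is a tangent space at every element, then $\E$ is an {\em egg}.
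\end{definition}

Eggs are equivalent to translation generalised quadrangles of order $(q^n,q^m)$ \cite[8.7.1]{FGQ}, and the tangent spaces are needed to construct the quadrangle. By Higman's inequality, an egg has $m\leq 2n$. All known eggs have $m=n$ or $m=2n$. For $m=n$, tangent spaces always exist, because a partial spread of deficiency $1$ extends to a spread. For $m=2n$, the model is the following classical result (see \cite[Chapter 16]{Hirschfeld}).

\begin{theorem}{\rm \cite{Barlotti,Bose,Qvist}}\label{classical}
A cap of $\PG(3,q)$, $q>2$, has at most $q^2+1$ points, and every cap of size $q^2+1$ is an egg.
\end{theorem}

Both statements fail for $q=2$. The proof uses plane sections, and it does not carry over to $n>1$: the span of three elements of a pseudo-cap may meet a fourth element without containing it. Projection from an element shows that a pseudo-cap of $\PG(4n-1,q)$ has at most $q^{2n}+q^n+2$ elements. The bound of Bose and Bush \cite{BoseBush} for orthogonal arrays of strength three lowers this to $q^{2n}+q^n$ when $q^n>34$.

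To our knowledge, the only case with $n>1$ that has been settled is that of lines in $\PG(7,2)$, by the following result of Bierbrauer, Marcugini and Pambianco.

\begin{theorem}{\rm \cite{BMP}}
Every additive $[17,13,4]_4$-code is equivalent to an $\F_4$-linear code.
\end{theorem}

For general $n$, Rottey and Van de Voorde obtained tangent spaces from an additional hypothesis. A weak egg with $m>n$ is {\em good} at $E$ if the span of $E$ and any two other elements contains $q^n+1$ elements. It is {\em elementary} if it arises from a cap over $\F_{q^n}$ by field reduction.

\begin{theorem}{\rm \cite[Lemma 4.1 and Corollary 3.6]{RV}}
A weak egg has a tangent space at each good element. A weak egg of $\PG(4n-1,q)$ with two good elements is elementary.
\end{theorem}

We will prove the following.

\begin{theorem}\label{main}
There is an absolute constant $Q_0$ such that the following hold whenever $q^n\geq Q_0$.
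\begin{enumerate}
\item[$(i)$] A weak egg of $\PG(2n+m-1,q)$ with $m\geq 2n$ has $m=2n$ and is an egg.
\item[$(ii)$] A pseudo-cap of $\PG(4n-1,q)$ has at most $q^{2n}+1$ elements, with equality if and only if it is an egg.
\end{enumerate}
\end{theorem}

Field reduction of an elliptic quadric shows that the bound is attained for all $n$ and $q$. We have not computed $Q_0$, and we do not settle the finitely many remaining pairs $(n,q)$ or the range $n<m<2n$.

In Section \ref{sums} we encode the hyperplane intersection numbers of a weak egg in a function $u$, and we define a {\em defect} which vanishes precisely for eggs. In Section \ref{many} we show that, if one element has no tangent space, then about a third of the elements, or more, have none. Sections \ref{small} and \ref{large} exclude small and large non-zero defect respectively, and Section \ref{end} combines these results.

The use of characters for intersection numbers goes back to Delsarte \cite{Delsarte}. The positivity of cubic sums, which we use several times, is the idea behind the Krein conditions and Higman's inequality (see \cite{CGS,FGQ}). Here it has to be applied without a strongly regular graph.

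\section{Weak eggs and character sums}\label{sums}

\subsection{The intersection function}

Let $\E=\{E_0,\ldots,E_t\}$ be a weak egg of $\PG(2n+m-1,q)$ with $m\geq 2n$, where $t=q^m$, and put $Q=q^n$. We regard the $E_i$ as subspaces of size $Q$ of a vector space $V$ of size $Q^2t$. Put $X=\bigcup_i E_i$ and $X^*=X\setminus\{0\}$.

Let $G$ be the character group of $(V,+)$, written additively. For a real function $f$ on $G$ and $S\subseteq G$ we write
\[
f(S)=\sum_{h\in S}f(h),\qquad \|f\|^2=\sum_{h\in G}f(h)^2,\qquad \wh f(x)=\sum_{h\in G}f(h)h(x)\quad(x\in V).
\]
Products and powers of functions are pointwise, $*$ is convolution, and $f_+,f_-\geq0$ are the positive and negative parts of $f$. The indicator function of $S$ is $\one_S$, and $\delta=\one_{\{0\}}$. All our functions on $G$ are even, so their transforms are real. We put
\[
[f,g,k]=\sum_{h+h'+h''=0}f(h)g(h')k(h'')=\sum_h f(h)(g*k)(h)=\frac1{|V|}\sum_x\wh f(x)\wh g(x)\wh k(x).
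\]
We call $f$ {\em positive definite} if $\wh f\geq0$. Indicator functions of subgroups are positive definite, and so are sums and products of positive definite functions.

Let $L_i=E_i^\perp$ be the group of characters that are trivial on $E_i$, and let $N=\sum_i\one_{L_i}$. For $h\neq0$, the number $N(h)$ counts the elements of $\E$ in the hyperplane determined by $h$. Define
\[
u(0)=1,\qquad u(h)=1-\frac Qt\,(N(h)-1)\quad(h\neq 0).
\]
Finally, put
\[
Z_i=V\setminus\bigcup_{j\neq i}\big((E_i+E_j)\setminus E_i\big),\qquad r=\sum_i\one_{Z_i}.
\]
So $Z_i/E_i$ describes the holes of the partial spread induced by $E_i$. Note that $r(0)=t+1$ and that $r=1$ on $X^*$.

\begin{lemma}\label{basic}${}$
\begin{enumerate}
\item[$(i)$] We have $|Z_i|=Qt$, and $u(h)=|Z_i|^{-1}\sum_{x\in Z_i}h(x)$ for $h\in L_i$. The transform of $u\one_{L_i}$ is $Q\one_{Z_i}$. Moreover, $-1<u\leq1$ on $L_i$, and
\begin{equation}\label{auto}
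\sum_{h\in L_i}u(h)u(h+h')=Qu(h')\qquad(h'\in L_i).
\end{equation}
\item[$(ii)$] There is a tangent space at $E_i$ if and only if $Z_i$ is a subgroup, if and only if $u$ takes only the values $0$ and $1$ on $L_i$.
\item[$(iii)$] We have $\wh u=Q-Q^2\one_X+Q^3\delta$ and $\wh{u^2}=(1+Q/t)\wh u-(Q^2/t)r+Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $t$ sets $(E_i+E_j)\setminus E_i$ are mutually disjoint. Hence, for $h\in L_i$,
\[
\sum_{x\in Z_i}h(x)=Q^2t\,\delta(h)-\sum_{j\neq i}\big(Q^2\one_{L_j}(h)-Q\big)=Qt\,u(h).
\]
For $h\notin L_i$ the left-hand side vanishes, as $Z_i$ is a union of cosets of $E_i$. Fourier inversion gives the transform of $u\one_{L_i}$, and \eqref{auto} follows from $\one_{Z_i}^2=\one_{Z_i}$. Since $0\in Z_i$, we have $u>-1$ on $L_i$.

(ii) A tangent space at $E_i$ is contained in $Z_i$ and has the same size. Conversely, $Z_i$ is closed under scalars, so it is a tangent space if it is a subgroup. In that case $u\one_{L_i}=\one_{Z_i^\perp}$. If $u\one_{L_i}$ takes only the values $0$ and $1$, then by (i) it is the indicator function of the group of characters trivial on $Z_i$. The support $Z_i$ of its transform is then a subgroup.

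(iii) We have $u=1+Q/t-(Q/t)N+Q\delta$ and $\wh N=Qt(\one_X+t\delta)$, which gives $\wh u$. Multiply the first equation by $u$ and use $\wh{Nu}=Qr$ to obtain $\wh{u^2}$.
\end{proof}

\begin{theorem}\label{higman}
If $q^n\geq17$, then a weak egg of $\PG(2n+m-1,q)$ has $m\leq 2n$.
\end{theorem}

\begin{proof}
Let $t\geq Q^2$. By Lemma \ref{basic}, the function $\wh{u^2}$ is at most $Q^3$ at $0$, at most $2Q-Q^2$ on $X^*$, and at most $2Q+1$ elsewhere. As $|u|\leq1+1/Q$, the sum of its squares is $Q^2t\sum u^4\leq tQ^3(Q+1)^2$. The sum of its cubes is $|V|[u^2,u^2,u^2]\geq0$. Since $|X^*|\geq t(Q-1)$, we find
\[
t\big((Q-1)(Q-2)^3-(2Q+1)(Q+1)^2\big)\leq Q^6.
\]
For $Q\geq17$ the second factor on the left exceeds $Q^4/2$. So $t<2Q^2$, and $m=2n$.
\end{proof}

\subsection{The defect of a weak egg of $\PG(4n-1,q)$}

From now on $m=2n$, and $K=Q^2+1$ is the size of $\E$. For $h\neq0$ we have
\[
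N(h)=1+Q(1-u(h))\leq 2Q .
\]
By \eqref{auto}, $\pi_i(S)=Q^{-1}\sum_{h\in S\cap L_i}u(h)^2$ defines a probability measure on $G$. Put
\[
s=u-u^2,\qquad \rho=\wh s,\qquad \varepsilon_i=\frac1Q\sum_{h\in L_i}u(h)^2(1-u(h)).
\]

\begin{definition}
The {\em defect} of $\E$ is $\Delta=\|s\|^2=Q^{-4}\sum_x\rho(x)^2$.
\end{definition}

\begin{lemma}\label{identities}${}$
\begin{enumerate}
\item[$(i)$] We have $\rho=0$ on $X$, and $\rho=r-Q-1\geq-Q-1$ outside $X$.
\item[$(ii)$] We have $\sum s=\sum us=0$ and $\Delta=Q^{-1}\sum Nus=\sum_i\varepsilon_i\leq K$. In particular, $\Delta=0$ if and only if $\E$ is an egg.
\item[$(iii)$] We have $u*u=(Q-2)N+2$ outside $0$, and $u^2*u^2=u*u-2Qs+s*s$. Moreover, $[u^2,u^2,u^2]\leq Q^4+(4Q+1)\Delta$.
\item[$(iv)$] For a subgroup $W$ of $G$ we have $u(W)\leq Q+|W|/Q$ and $u^2(W)\leq 2Q+1+|W|/Q$. If $|W|=Q$, then
\begin{equation}\label{coset}
u(h+W)=1+Q\one_W(h)-\frac1Q\sum_{x\in X\cap W^\perp}h(x).
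\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{basic}(iii). It implies that $\wh u\rho=Q\rho$, that is, $u*s=Qs$.

(ii) We have $\sum s=\rho(0)=0$ and $\sum us=Qs(0)=0$. Now use $s^2=(1-u)us$, where $1-u=(N-1)/Q$ outside $0$. As $u^3\one_{L_i}$ is positive definite, its sum is non-negative, so $\varepsilon_i\leq1$. By Lemma \ref{basic}(ii), $\varepsilon_i=0$ if and only if $E_i$ has a tangent space.

(iii) From the three values of $\wh u$ we obtain $\wh u^{\,2}=(2Q-Q^2)\wh u+Q^3-Q^2+(Q^6-Q^5)\delta$. Thus
\[
u*u=(2Q-Q^2)u+(Q^3-Q^2)\delta+Q^2-Q .
\]
This gives the first formula, and also $[u,u,u]=Q^4$, because $\sum u=\sum u^2=Q^3-Q^2+Q$. The second formula follows from $u^2=u-s$. Since $\sum\rho=0$, we have $\sum(\wh u-\rho)^3=\sum\wh u^{\,3}+\sum\rho^2(3Q-\rho)$, and the inequality follows from (i).

(iv) Apply the formula $f(h+W)=|W|Q^{-4}\sum_{x\in W^\perp}\wh f(x)h(x)$ to $u$ and $u^2$.
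\end{proof}

\begin{lemma}\label{mixing}
For every even real function $a$ on $G$,
\[
[u^2,a,a]\leq \frac{a(G)^2}{Q}+(2Q+1)\|a\|^2-\frac1{Q^3}\sum_i\big(Qa(L_i)-a(G)\big)^2 .
\]
\end{lemma}

\begin{proof}
The function $\wh{u^2}$ is at most $Q^3$ at $0$, equals $-Q(Q-1)$ on $X^*$, and is at most $2Q+1$ elsewhere. The sum of $\wh a$ over $E_i\setminus\{0\}$ is $Qa(L_i)-a(G)$. Apply the Cauchy--Schwarz inequality to each of these sums.
\end{proof}

Put $\Lambda_i(\gamma)=\{h\in L_i: u(h)\geq1-\gamma\}$. If $E_i$ has a tangent space, then $\Lambda_i(0)$ is its annihilator, a group of order $Q$. The following is an approximate version of this property.

\begin{definition}
The index $i$ is {\em $\gamma$-flat} if $\Lambda_i(4\gamma)$ is a subgroup of order $Q$.
\end{definition}

The next lemma is a standard argument on large Fourier coefficients; compare \cite{Fournier}.

\begin{lemma}\label{flat}
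Let $0<\gamma\leq10^{-3}$. If $i$ is $\gamma$-flat, then $\pi_i(\Lambda_i(4\gamma))\geq1-8\gamma$ and $\varepsilon_i\leq20\gamma$. Otherwise, $|\Lambda_i(\gamma)|\leq \frac12Q(1-25\gamma)^{-2}$ and $\varepsilon_i\geq\gamma/3$.
\end{lemma}

\begin{proof}
The first statement is immediate, as $\varepsilon_i$ is the mean of $1-u$ under $\pi_i$. By Lemma \ref{basic}(i), $2(1-u(h))$ is the mean of $|1-h(x)|^2$ over $Z_i$, so $\sqrt{1-u}$ is subadditive on $L_i$. Also $|\Lambda_i(\eta)|\leq Q(1-\eta)^{-2}$ for $\eta<1$.

Suppose that $2|\Lambda_i(\gamma)|>Q(1-25\gamma)^{-2}$, and let $h\in\Lambda_i(16\gamma)$. The sets $\Lambda_i(\gamma)$ and $h+\Lambda_i(\gamma)$ both lie in $\Lambda_i(25\gamma)$, so they meet, and $h\in\Lambda_i(4\gamma)$. Hence $\Lambda_i(4\gamma)$ is closed under addition. Its order is a power of the characteristic and lies strictly between $Q/2$ and $2Q$, so $i$ is $\gamma$-flat. If $i$ is not $\gamma$-flat, we conclude that $\pi_i(\Lambda_i(\gamma))\leq2/3$, so $\varepsilon_i\geq\gamma/3$.
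\end{proof}

\section{Weak eggs with many tangent spaces}\label{many}

\begin{theorem}\label{twothirds}
Let $q^n\geq13$. If at least $\frac23q^{2n}$ elements of a weak egg of $\PG(4n-1,q)$ have a tangent space, then it is an egg.
\end{theorem}

\begin{proof}
Let $J$ be the set of indices $i$ for which $E_i$ has a tangent space, let $P=|J|$, and suppose that $\frac23Q^2\leq P\leq Q^2$. Put $\Omega=\{h:u(h)\notin\mathbb Z\}$. By Lemma \ref{basic}, this set is non-empty, and it is disjoint from $L_i$ for all $i\in J$. Parseval's identity gives
\[
|\Omega|P^2\leq\sum_h\Big(\sum_{i\in J}(Q\one_{L_i}(h)-1)\Big)^2=Q^4P(Q-1),
\]
so $|\Omega|\leq\frac32Q^3$.

For $i\in J$, let $W_i=Z_i^\perp$. On $W_i\setminus\{0\}$ we have $u=N=1$, so these sets are mutually disjoint. As $X\cap Z_i=E_i$, equation \eqref{coset} shows that $u(h+W_i)$ is always an integer. So for $h\in\Omega$, each of the $P$ cosets $h+W_i$ contains a further element of $\Omega$. By Lemma \ref{mixing},
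\[
(P+1)|\Omega|\leq[u^2,\one_\Omega,\one_\Omega]\leq(2Q+1)|\Omega|+\frac{Q^2-P}{Q^3}|\Omega|^2 .
\]
Hence $\frac23Q^2\leq P\leq2Q+\frac12Q^2$, which is false for $Q\geq13$.
\end{proof}

\section{Weak eggs with small defect}\label{small}

In this section and the next we consider sequences of weak eggs with $Q\to\infty$. Both $n$ and $q$ may vary, and asymptotic notation refers to the sequence.

Suppose that $\Delta=o(Q^2)$, and choose $\gamma\to0$ such that $\Delta=o(\gamma^2Q^2)$. Let $I$ be the set of $\gamma$-flat indices, and let $\Theta=\{h\in G:u(h)\geq1-4\gamma\}$. By Lemma \ref{flat}, $K-|I|=o(Q^2)$. As $|\Theta\cap L_j|\leq2Q$ for all $j$, we have
\begin{equation}\label{nonflat}
\sum_{j\notin I}|\Theta\cap L_j|=o(Q^3).
\end{equation}
For $i,j\in I$ we define
\[
W_i=\Theta\cap L_i,\qquad T_i=W_i^\perp,\qquad \omega_{ij}=|W_i\cap W_j|,\qquad M_i=\max_{h\in W_i\setminus\{0\}}N(h),
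\]
and we let $\mu_i$ be the number of $j\in I$ with $W_j=W_i$. We say that $i$ and $j$ {\em cross} if $1<\omega_{ij}<Q$. Clearly $\mu_i\leq M_i\leq1+4\gamma Q$, and
\begin{equation}\label{weights}
\sum_{i\in I:\ h\in W_i}\frac1{M_i}\leq1\qquad(h\neq0).
\end{equation}

The group $T_i$ has order $Q^3$ and is our candidate for the tangent space at $E_i$. Write $|Z_i\setminus T_i|=|T_i\setminus Z_i|=\theta_iQ^3$. By Lemma \ref{basic}(i), the mean of $1-u$ over $W_i$ is $\theta_i$, and $1-u\leq2\theta_i$ on $W_i$. Therefore
\begin{equation}\label{mean}
\theta_i\leq4\gamma,\qquad \sum_{h\in W_i\setminus\{0\}}(N(h)-1)=Q^2\theta_i\geq\frac Q2(M_i-1).
\end{equation}
In particular, $M_i\geq2$ if $E_i$ has no tangent space. We first show that crossing is rare. It will follow that many of the $W_i$ coincide, and this is then excluded by an integrality argument.

\subsection{Crossing indices}

\begin{lemma}\label{crossing}
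The sum of $\omega_{ij}/\max(M_i,M_j)$ over all crossing pairs is $o(Q^3)$.
\end{lemma}

\begin{proof}
Let $i$ and $j$ cross, and put $\omega=\omega_{ij}$, so that $2\leq\omega\leq Q/2$. The group $W_i+W_j$ has order $Q^2/\omega$ and contains at least $2Q-\omega$ elements of $\Theta$. By Lemma \ref{identities}(iv), for large $Q$,
\begin{equation}\label{sumspace}
s(W_i+W_j)\leq Q+\frac Q\omega-(1-8\gamma)(2Q-\omega)\leq-\frac Q3,\qquad u^2(W_i+W_j)\leq3Q .
\end{equation}

Fix $i\in I$, and let $J_i$ be the set of indices $j$ that cross $i$ and have $M_j\leq M_i$. Put
\[
y_i=\frac1{M_i}\sum_{j\in J_i}\omega_{ij},\qquad
\varphi=\frac1{M_i}\sum_{j\in J_i}\one_{W_j},\qquad
\psi=\varphi*\one_{W_i}=\frac1{M_i}\sum_{j\in J_i}\omega_{ij}\one_{W_i+W_j}.
\]
Since $|J_i|\leq\sum_{j\in J_i}(\omega_{ij}-1)\leq QM_i$, we have $\varphi(0)\leq Q$. Outside $0$ we have $\varphi\leq\one_\Theta\leq2u^2$, by \eqref{weights}. As $\psi(0)=y_i$, the second part of \eqref{sumspace} gives
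\[
\|\psi\|^2=Q\sum\varphi\psi\leq Q(Qy_i+6Qy_i)=7Q^2y_i .
\]
The transform $\wh\psi$ is non-negative and is supported on $T_i$. So the first part of \eqref{sumspace} gives
\[
\frac{Qy_i}3\leq-\sum\psi s\leq\frac1{Q^4}\sum_{x\in T_i}\wh\psi(x)\rho_-(x)\leq\frac{\|\psi\|}{Q^2}\Big(\sum_{x\in T_i}\rho_-(x)^2\Big)^{1/2}.
\]
Hence $y_i\leq63Q^{-4}\sum_{T_i}\rho_-^2$. Now $\rho_-\leq Q+1$, and $r\leq Q$ wherever $\rho_-\neq0$. Using \eqref{mean}, we obtain
\[
\sum_{i\in I}\sum_{T_i}\rho_-^2\leq\sum_V r\rho_-^2+4\gamma KQ^3(Q+1)^2\leq Q^5\Delta+o(Q^7)=o(Q^7).
\]
So $\sum_iy_i=o(Q^3)$, as required.
\end{proof}

The numbers $M_i$ can have very different orders of magnitude, so Lemma \ref{crossing} does not yet control all the indices that cross a given one. Put
\[
\A=\{i\in I:M_i>100\mu_i\},\qquad c_i=\sum_{h\in W_i\setminus\{0\}}(N(h)-\mu_i)\quad(i\in I).
\]

\begin{lemma}\label{scales}
We have $|\A|=o(Q^2)$ and $\sum_{i\in I}c_i/M_i=o(Q^3)$.
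\end{lemma}

\begin{proof}
For $i\in I$, let $b_i$ count the pairs $(h,j)$ with $0\neq h\in W_i\cap L_j$ such that either $j\notin I$, or $j\in I\setminus\A$ and $j$ crosses $i$. In the second case $M_j\leq100\mu_j\leq100N(h)\leq100M_i$. By \eqref{nonflat}, \eqref{weights} and Lemma \ref{crossing}, it follows that $\sum_i b_i/M_i=o(Q^3)$.

For $h\neq0$, let $d=d(h)$ be the number of $i\in\A$ with $h\in W_i$, and list the corresponding numbers $M_i$ as $M^{(1)}\leq\cdots\leq M^{(d)}$. All of them are at least $d$. Separating the terms with $a\leq d/10$ from the others, we get
\[
\sum_{a=1}^d\frac d{M^{(a)}}\leq\frac d{10}+10\sum_{a=1}^d\frac a{M^{(a)}} .
\]
We sum this over $h\neq0$. Indices with the same group $W_i$ are either all in $\A$ or all outside $\A$. So by \eqref{mean}, the left-hand side becomes
\[
\sum_{i\in\A}\frac{N(W_i\setminus\{0\})-b_i}{M_i}\geq\frac{Q|\A|}4-o(Q^3).
\]
On the right-hand side we have $\sum_hd(h)\leq Q|\A|$ and, with $y_i$ as in the previous proof,
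\[
\sum_{h\neq0}\sum_a\frac a{M^{(a)}}\leq\sum_{i\in\A}\Big(\frac{Q\mu_i}{M_i}+y_i\Big)\leq\frac{Q|\A|}{100}+o(Q^3).
\]
Thus $|\A|/4\leq|\A|/5+o(Q^2)$, which proves the first claim. By \eqref{weights}, $\sum_ic_i/M_i\leq\sum_ib_i/M_i+Q|\A|$, which proves the second.
\end{proof}

\subsection{An integrality argument}

\begin{lemma}\label{rounding}
The function $e=u-\one_\Theta$ satisfies $e(G)=o(Q^2)$ and
\[
\sum_{i\in I}\frac1{M_i}\sum_{C\in G/W_i}e(C)^2=o(Q^4).
\]
\end{lemma}

\begin{proof}
On $\Theta$ we have $|1-u|\leq2|s|$, and outside $\Theta$ we have $|u|\leq|s|/(4\gamma)$. Hence $3u^2-2u^3-\one_\Theta=O(s^2/\gamma^2)$. The function $u-3u^2+2u^3=s-2us$ has sum zero, so $e(G)=O(\Delta/\gamma^2)=o(Q^2)$.

For $i\in I$, let $k_i$ be equal to $1/(Q+1-Qu)$ on $W_i$, and to zero elsewhere. Then $k_i(0)=1$ and $k_i=1/N$ on $W_i\setminus\{0\}$. Expanding in a geometric series shows that $k_i$ is positive definite. On $T_i$ its transform equals $k_i(G)\geq Q/M_i$, so $k_i-M_i^{-1}\one_{W_i}$ is also positive definite. Write $\sum_ik_i=|I|\delta+\kappa$. Then $0\leq\kappa\leq\one_\Theta\leq(1+o(1))u^2$, $\kappa(0)=0$, and $\sum\kappa N=|I|(Q-1)$. For every even real function $f$ we obtain
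\begin{equation}\label{transfer}
\sum_{i\in I}\frac1{M_i}\sum_{C\in G/W_i}f(C)^2=\sum_{i\in I}\frac{[\one_{W_i},f,f]}{M_i}\leq K\|f\|^2+[\kappa,f,f].
\end{equation}
As $e=s+(u^2-\one_\Theta)$, it suffices to show that the right-hand side is $o(Q^4)$ for these two summands.

For $f=s$ we have $\|s\|^2=o(Q^2)$, and Lemma \ref{identities}(iii) gives
\[
[\kappa,s,s]=[\kappa,u^2,u^2]-\sum\kappa\big((Q-2)N+2\big)+2Q\sum\kappa s .
\]
The first term is at most $(1+o(1))Q^4$, the sum that is subtracted is at least $(1-o(1))Q^4$, and the last term is $O(\gamma Q^4)$. So $[\kappa,s,s]\leq o(Q^4)$.

For $f=u^2-\one_\Theta$, both $\|f\|^2$ and the sum of $|f|$ outside $\Theta$ are $O(\Delta/\gamma^2)=o(Q^2)$. We have $f(0)=0$, and $|f|\leq3(N+1)/Q$ on $\Theta$. Since $|\Theta|\leq2Q^3$ and $N(\Theta\setminus\{0\})\leq2QK$, it follows that $\sum|f|=O(Q^2)$. By Lemma \ref{mixing}, $[\kappa,f,f]\leq2[u^2,|f|,|f|]=O(Q^3)$.
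\end{proof}

\begin{theorem}\label{smalldefect}
There is no sequence of weak eggs of $\PG(4n-1,q)$, none of which is an egg, with $Q\to\infty$ and $\Delta=o(Q^2)$.
\end{theorem}

\begin{proof}
Consider such a sequence. By Theorem \ref{twothirds} and Lemma \ref{scales}, there are at least $Q^2/4$ indices $i\in I\setminus\A$ for which $E_i$ has no tangent space. By Lemmas \ref{scales} and \ref{rounding}, we can choose one of them such that, with $W=W_i$ and $\mu=\mu_i\geq M_i/100$,
\[
c_i=o(\mu Q),\qquad\sum_{C\in G/W}e(C)^2=o(\mu Q^2).
\]
By \eqref{mean}, $(Q-1)(\mu-1)+c_i\geq Q/2$, so $\mu\geq2$. Also $\mu\leq M_i=o(Q)$.

For every $j$ we have $|E_j\cap T_i|=Q^4/|L_j+W|=|L_j\cap W|$. Hence $X\cap T_i$ consists of the $\mu$ subspaces $E_j$ with $j\in I$ and $W_j=W$, together with a set $A$ of $c_i$ further non-zero vectors. For a coset $C=h+W$, put
\[
z(C)=\frac{\mu-1}Q-\frac1Q\sum_{x\in A}h(x)-e(C).
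\]
By \eqref{coset}, the first two terms together differ from $u(C)$ by an integer, and so does $e(C)=u(C)-|C\cap\Theta|$. Thus $z(C)$ is an integer.

The vectors of $A$ define distinct non-trivial characters of $G/W$, a group of order $Q^3$. Therefore
\begin{align*}
\sum_Cz(C)&=(\mu-1)Q^2-e(G)=(\mu-1-o(1))Q^2,\\
\sum_Cz(C)^2&\leq3\Big(\mu^2Q+Qc_i+\sum_Ce(C)^2\Big)=o(\mu Q^2).
\end{align*}
This contradicts the inequality $z\leq z^2$ for integers.
\end{proof}

\section{Weak eggs with large defect}\label{large}

Now consider a sequence with $Q\to\infty$ and $\Delta/K\to\sigma>0$. Let $\lambda_Q$ be the distribution of $u$ under the probability measure $K^{-1}\sum_i\pi_i$. After passing to a subsequence, $\lambda_Q$ converges weakly to a probability measure $\lambda$ on $[-1,1]$. By Lemma \ref{identities}(ii),
\[
\sigma=\int(1-z)\,d\lambda(z).
\]
Put $\nu=\lambda(\{0\})$. Choose $\gamma\to0$ so slowly that $\lambda_Q([-\gamma,\gamma])\to\nu$ and $\lambda_Q([1-\gamma,1])\to\lambda(\{1\})$. Let $I$ be the set of $\gamma$-flat indices, and put
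\[
N_I=\sum_{i\in I}\one_{L_i},\qquad\Lambda_j=\Lambda_j(\gamma),\qquad\beta_j=\frac{|\Lambda_j|}Q,\qquad
\ell=u^2\one_{\{|u|\leq\gamma\}},\qquad\nu_j=\frac{\ell(L_j)}Q.
\]
Then $K^{-1}\sum_j\nu_j\to\nu$. We may also assume that the limits
\[
\alpha=\lim\frac{K-|I|}K,\qquad\beta=\lim\frac1K\sum_{j\notin I}\beta_j
\]
exist. By Lemma \ref{flat}, the flat indices contribute $o(K)$ to $\Delta=\sum\varepsilon_i$, so $\alpha\geq\sigma>0$. The same lemma gives $\beta_j\leq\frac12+o(1)$ for $j\notin I$. We will derive incompatible inequalities for $\alpha$, $\beta$, $\nu$ and $\sigma$.

\subsection{The indices that are not flat}

\begin{lemma}\label{half}
If $\nu>0$, then $\alpha\geq\frac12$.
\end{lemma}

\begin{proof}
On the support of $\ell$ we have $N=(1+o(1))Q$. So $\ell(G)=(\nu+o(1))Q^2$, and the $K$ numbers $D_i=Q\ell(L_i)/\ell(G)-1$ have mean $o(1)$. For $i\in I$ we have $\ell(L_i)\leq8\gamma Q$, so $D_i=-1+o(1)$. By the Cauchy--Schwarz inequality for the other indices,
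\[
\frac1K\sum_iD_i^2\geq(1-\alpha)+\frac{(1-\alpha)^2}\alpha-o(1)=\frac{1-\alpha}\alpha-o(1).
\]
On the other hand, $[u^2,\ell,\ell]\geq0$ and $\|\ell\|^2\leq\gamma^2\ell(G)$. So Lemma \ref{mixing} gives $K^{-1}\sum_iD_i^2\leq1+o(1)$.
\end{proof}

\begin{lemma}\label{partial}
We have $\beta\leq\nu$. If $\alpha<1$, then $\beta=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(i), for $h'\in\Lambda_j$ we have
\begin{equation}\label{invariance}
\max_{h\in L_j}|u(h+h')-u(h)|\leq\sqrt{2\gamma},\qquad\sum_{h\in L_j}\big(u(h+h')-u(h)\big)^2\leq2\gamma Q .
\end{equation}
Fix a small $\eta>0$, put $\Gamma_\eta=\{h:|u(h)|\geq\eta,\ u(h)\leq1-\eta\}$, and let $\Gamma=\Gamma_{\eta/2}$. As $|s|\geq\eta^2/4$ on $\Gamma$, we have $|\Gamma|=O(Q^2)$. So $[u^2,\one_\Gamma,\one_\Gamma]=O(Q^3)$, by Lemma \ref{mixing}.

We count the triples $(j,h,h')$ with $h\in\Gamma_\eta\cap L_j$ and $0\neq h'\in\Lambda_j$. By \eqref{invariance}, both $h$ and $h+h'$ lie in $\Gamma$, and $u(h')^2\geq\frac12$. So there are $O(Q^3)$ possible pairs $(h,h')$. Each occurs for at most $N(h')\leq1+\gamma Q$ indices $j$, so there are $o(Q^4)$ triples. Allowing $h'=0$ adds at most $KQ/\eta^2$ triples. It follows that $\sum_j\beta_j\pi_j(\Gamma_\eta)=o(K)$.

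By the choice of $\gamma$, the $\lambda_Q$-measure of $\{\gamma<|z|<\eta\}\cup\{1-\eta<z<1-\gamma\}$ has an upper limit which tends to $0$ with $\eta$. Hence
\[
\sum_j\beta_j\big(1-\pi_j(\Lambda_j)-\nu_j\big)=o(K),
\]
where all terms are non-negative. For $j\notin I$ we have $\pi_j(\Lambda_j)\leq\beta_j\leq\frac12+o(1)$, and so
\begin{equation}\label{betanu}
\frac\beta2-o(1)\leq\frac1K\sum_{j\notin I}\beta_j\nu_j\leq\frac\nu2+o(1).
\end{equation}
This proves the first claim.

Now let $\alpha<1$, and put $Y=\bigcup_{i\in I}(E_i\setminus\{0\})$. For $j\notin I$ and $h\in L_j$, define
\[
\Phi_j(h)=\sum_{h'\in\Lambda_j}\Big(\frac{|I|}Q-N_I(h+h')\Big)=-\frac1Q\sum_{x\in Y}\wh{\one_{\Lambda_j}}(x)h(x).
\]
Since $\E$ is a pseudo-cap, the vectors of $Y$ are distinct modulo $E_j$. Parseval's identity for the group $L_j$, of order $Q^3$, gives
\[
\sum_{L_j}\Phi_j^2\leq Q\sum_{x\in V/E_j}\wh{\one_{\Lambda_j}}(x)^2=Q^4|\Lambda_j|\leq Q^5 .
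\]
As $\sum_{L_j}\ell^2\leq\gamma^2Q$, we obtain $\sum_{L_j}\ell\Phi_j\leq\gamma Q^3$.

For a lower bound, use $\ell(h)\leq2u(h+h')^2+2(u(h+h')-u(h))^2$. If $\ell(h)\neq0$ and $h'\in\Lambda_j$, then $h+h'\neq0$, so $N_I(h+h')\leq2Q$. With \eqref{invariance} and $|\Lambda_j|\leq Q$, this gives
\[
\sum_{L_j}\ell\Phi_j\geq|I|Q\beta_j\nu_j-2Q\sum_{L_j\setminus\{0\}}u^2N_I-8\gamma Q^3 .
\]
By double counting and Lemma \ref{flat},
\[
\sum_j\sum_{L_j\setminus\{0\}}u^2N_I=\sum_{i\in I}\sum_{L_i\setminus\{0\}}u^2N\leq\sum_{i\in I}(Q+Q^2\varepsilon_i)=o(Q^4).
\]
Comparing the two bounds, we find $|I|Q\sum_{j\notin I}\beta_j\nu_j=o(Q^5)$. Since $|I|/K\to1-\alpha>0$, it follows from \eqref{betanu} that $\beta=0$.
\end{proof}

\begin{corollary}\label{budget}
We have $\beta+(1-\alpha)\nu\leq\alpha\nu$.
\end{corollary}

\begin{proof}
For $\alpha=1$ this is the inequality $\beta\leq\nu$. For $\alpha<1$ we have $\beta=0$, and Lemma \ref{half} applies.
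\end{proof}

\subsection{A Krein-type inequality}

For $b\geq1$, the function
\begin{equation}\label{ab}
a_b=\frac1Q\sum_iu^b\one_{L_i}=(1-u)u^b+\frac{u^b}Q+Q\delta
\end{equation}
is positive definite. Hence $\wh{u^{b+1}}\leq(1+1/Q)\wh{u^b}+Q$. By induction, for fixed $b$,
\begin{equation}\label{onesided}
\wh{u^b}\leq\wh u+O(Q)\quad\mbox{on }V\setminus\{0\}.
\end{equation}
On $X^*$ we have $\wh{u^2}=Q-Q^2$, so the case $b=2$ of the recursion gives
\begin{equation}\label{onX}
\wh{us}=\wh{u^2}-\wh{u^3}\geq-1\quad\mbox{on }X^*.
\end{equation}

\begin{lemma}\label{cubes}
For $b\geq2$ we have $\sum_x\wh{a_b}(x)^3=O(Q^7)$.
\end{lemma}

\begin{proof}
Let $a$ be equal to $a_2=Nu^2/Q$ outside $0$, and let $a(0)=0$. Then $0\leq a\leq2u^2$, $a\leq2$ and $a(G)\leq K$. So $\|a\|^2\leq2K$, and $[a,a,a]\leq2[u^2,a,a]=O(Q^3)$ by Lemma \ref{mixing}. Since $|a_b|\leq a+2Q\delta$, we obtain $[a_b,a_b,a_b]=O(Q^3)$.
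\end{proof}

Fix a positive integer $B$, and let $F(z)=z^2\big(\frac{1+z}2\big)^B$. Define a weight $w$ on $G$ by
\[
w(h)=F(u(h))\Big(1-\frac{N_I(h)}{N(h)}\Big)\quad\mbox{if }h\neq0\mbox{ and }N(h)>0,
\]
and $w(h)=F(u(h))$ otherwise. For large $Q$ we have $0\leq w\leq2u^2$.

\begin{lemma}\label{krein}
Fix $0<\theta\leq1$, and let $g=u^2(1-\theta+\theta u)$. Then
\[
\limsup\frac{[w,g,g]}{Q^4}\leq\beta+(1-\alpha)\nu-2\theta\alpha\sigma+\zeta_B,
\qquad\zeta_B=\int_{[-1,1)}\Big(\frac{1+z}2\Big)^Bd\lambda(z).
\]
\end{lemma}

\begin{proof}
For $i\in I$, let $k_i$ be equal to $F(u)/(Q+1-Qu)$ on $L_i$, and to zero elsewhere. It is given on $L_i$ by a power series in $u$ with non-negative coefficients, so it is positive definite. We have $w=F(u)-\sum_{i\in I}(k_i-\delta)$. The coefficients of $F$ are non-negative with sum $1$, so \eqref{onesided} yields $\wh w\leq\wh u+|I|+O(Q)$ outside $0$. Thus, for some $R=(\alpha-o(1))Q^2$,
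\begin{equation}\label{what}
\wh w\leq-R\ \mbox{ on }X^*,\qquad\wh w\leq(1-\alpha+o(1))Q^2\ \mbox{ outside }X .
\end{equation}
Moreover, $w(G)=O(Q^3)$ and $\sum\wh w^{\,2}=Q^4\|w\|^2=O(Q^7)$.

Write $g=u-e$, where $e=s+\theta us$. By Lemma \ref{identities}(ii), $\wh e(0)=0$ and $\|e\|=O(Q)$. Hence $[w,g,g]=[w,u,u]+S_1+S_2$, where
\[
S_1=\frac1{Q^4}\sum_{X^*}\wh w\big(2(Q^2-Q)\wh e+\wh e^{\,2}\big),\qquad
S_2=\frac1{Q^4}\sum_{V\setminus X}\wh w\big(-2Q\wh e+\wh e^{\,2}\big).
\]
We estimate the three terms in turn.

{\em The term $[w,u,u]$.} By Lemma \ref{identities}(iii),
\[
[w,u,u]\leq Q\sum_{h\neq0}w(h)N(h)+O(Q^3)\leq Q\sum_{j\notin I}\sum_{L_j}F(u)+O(Q^3).
\]
Splitting $L_j$ into $\Lambda_j$ and its complement, we find $[w,u,u]\leq(\beta+\zeta_B+o(1))Q^4$.

{\em The term $S_1$.} On $X^*$ we have $\wh e=\theta\,\wh{us}\geq-1$, by \eqref{onX}. With \eqref{what}, this gives $\wh w\,\wh e^{\,2}\leq0$ and
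\[
\wh w\,\wh e=\wh w(\wh e+1)-\wh w\leq-R\,\wh e+|\wh w| .
\]
By the Cauchy--Schwarz inequality, $\sum_{X^*}|\wh w|=O(Q^5)$. By Lemma \ref{identities}(ii),
\[
\sum_{X^*}\wh e=\theta\sum_Gus\,(QN-K)=\theta Q^2\Delta .
\]
Hence $S_1\leq(-2\theta\alpha\sigma+o(1))Q^4$.

{\em The term $S_2$.} The part that is linear in $\wh e$ is at most $2Q\|w\|\|e\|=O(Q^{7/2})$. The quadratic part is at most $|e|_w^2$, where we use the seminorm
\[
|f|_w=\Big(\frac1{Q^4}\sum_{V\setminus X}\wh w_+\wh f^{\,2}\Big)^{1/2}.
\]
By \eqref{what}, we have $|f|_w^2\leq(1-\alpha+o(1))Q^2\|f\|^2$ and $\sum_{V\setminus X}\wh w_+^3=O(Q^9)$. If $\sum|\wh f|^3=O(Q^7)$, then H\"older's inequality gives $|f|_w^2=O(Q^{11/3})$. This applies to $Q\delta$ and, by Lemma \ref{cubes}, to $a_b$ for $b\geq2$. Also $\|u^b/Q\|^2=O(Q)$. So \eqref{ab} shows that
\[
|(1-u)u^b|_w=o(Q^2)\quad\mbox{for every fixed }b\geq2 .
\]
For a fixed positive integer $d$, the function $e_d=s(1-u^2)^d$ differs from $e$ by a fixed linear combination of these functions. Hence $|e|_w\leq|e_d|_w+o(Q^2)$. The elements $h$ with $N(h)=0$ contribute $O(Q)$ to $\|e_d\|^2$, and for the others we have $0\leq1-u\leq N/Q$. Therefore
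\[
\|e_d\|^2\leq K\int(1-z)(1-z^2)^{2d}\,d\lambda_Q(z)+O(Q).
\]
If we let first $Q$ and then $d$ tend to infinity, the integral tends to $\nu$. So $\limsup S_2/Q^4\leq(1-\alpha)\nu$, which completes the proof.
\end{proof}

\begin{theorem}\label{largedefect}
There is no sequence of weak eggs of $\PG(4n-1,q)$ with $Q\to\infty$ and $\Delta/K\to\sigma>0$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{krein} with $\theta=\frac12+\eta$, where $\eta=\alpha/64$. Then $g_+\leq2u^2$, while $g_-\leq2\eta u^2$ and $g_-$ is supported on the set where $u\leq-\frac12$. On this set $N\geq Q$, so the sum of $u^2$ over it is at most $K\lambda_Q([-1,-\frac12])$. By Lemma \ref{identities}(iii) and $|s*s|\leq\Delta\leq K$, we have $u^2*u^2\leq4Q^2$ outside $0$ for large $Q$. Since $0\leq w\leq2u^2$,
\[
[w,g,g]\geq-2[w,g_+,g_-]\geq-8[u^2,u^2,g_-]\geq-64\eta\,Q^2K\,\lambda_Q([-1,-\tfrac12]).
\]
Now $\limsup\lambda_Q([-1,-\frac12])\leq\lambda([-1,-\frac12])\leq\sigma-\nu$. Combining this with Lemma \ref{krein} and Corollary \ref{budget}, we obtain
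\[
-\alpha(\sigma-\nu)\leq\alpha\nu-(1+2\eta)\alpha\sigma+\zeta_B,
\]
that is, $2\eta\alpha\sigma\leq\zeta_B$. The left-hand side is positive and independent of $B$, whereas $\zeta_B\to0$ as $B\to\infty$. This is a contradiction.
\end{proof}

\section{The largest pseudo-caps of $\PG(4n-1,q)$}\label{end}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Theorem \ref{higman}, we may assume that $m=2n$. If no constant $Q_0$ exists, then there is a sequence of weak eggs with $Q\to\infty$, none of which is an egg. As $0\leq\Delta/K\leq1$, we may assume that $\Delta/K$ converges. The limit is non-zero by Theorem \ref{smalldefect}, and this contradicts Theorem \ref{largedefect}.

(ii) By (i), it remains to exclude a pseudo-cap with $Q^2+2$ elements. Deleting one element $E$ from it leaves a weak egg, which is an egg by (i). So $\rho=0$, and $r=Q+1$ outside $X$, by Lemma \ref{identities}. But a non-zero vector of $E$ lies outside $X$ and belongs to all $Q^2+1$ sets $Z_i$.
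\end{proof}

By \cite[Theorem 2.2]{RV}, a good element of a weak egg induces a partial spread contained in a Desarguesian spread, and the converse holds for eggs, and for weak eggs with $q$ odd. For large order we can remove the condition on $q$.

\begin{corollary}
Let $q^n\geq Q_0$ and $m>n$. A weak egg of $\PG(2n+m-1,q)$ is good at $E$ if and only if the partial spread induced by $E$ is contained in a Desarguesian spread. In that case $m=2n$ and the weak egg is an egg.
\end{corollary}

\begin{proof}
If $\PG(n+m-1,q)$ has an $(n-1)$-spread, then $n$ divides $m$, so $m\geq2n$. Now apply Theorem \ref{main}(i) and the result just quoted.
\end{proof}

\subsection{A corollary in terms of additive codes}

An {\em additive code} of length $k$ over $\F_Q$ is a subgroup of $(\F_Q^k,+)$. It has {\em redundancy} $4$ if it has $Q^{k-4}$ words.

\begin{corollary}
Let $Q\geq Q_0$ be a prime power. An additive code over $\F_Q$ with redundancy $4$ and minimum distance at least $4$ has length at most $Q^2+1$. If equality holds, then the code defines an egg, and hence a translation generalised quadrangle of order $(Q,Q^2)$, and the non-zero weights of its dual are $Q^2-Q$ and $Q^2$.
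\end{corollary}

\begin{proof}
Let $\mathcal C$ be the code, let $k$ be its length, and write $Q=p^n$ with $p$ prime. As $\mathcal C$ has no non-zero word of weight at most $3$, the images of the $k$ coordinate axes in $V=\F_Q^k/\mathcal C$ form a pseudo-cap of $\PG(4n-1,p)$. Theorem \ref{main} gives the bound and the egg, and \cite[8.7.1]{FGQ} gives the quadrangle.

The dual code is the character group $G$ of $V$, and $h\in G$ has weight $k-N(h)$. For an egg we have $s=0$, so $N(h)\in\{1,Q+1\}$ for all $h\neq0$.
\end{proof}

\end{document}
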